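\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\uc}[1]{\lfloor #1\rfloor}
\renewcommand{\labelenumi}{\normalfont(\roman{enumi})}

\begin{document}

\title[Kernels, paradoxes and infinite cliques]{Every dangerous acyclic digraph contains a subdivided infinite clique, but not always the Yablo graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an acyclic digraph without a kernel in which no vertex dominates a ray. This disproves a conjecture of Walicki, and shows that paradoxes of infinitary propositional logic can avoid both cycles and Yablo minors. What cannot be avoided is the underlying graph of Yablo's paradox: a graph has an acyclic orientation that supports a paradox if and only if it contains a subdivision of~$K^{\aleph_0}$.
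\end{abstract}

\maketitle

\section{Introduction}

\noindent The \emph{Yablo graph} is the digraph on $\N$ with an edge from $m$ to $n$ whenever $m<n$. It records the references in Yablo's paradox~\cite{Yablo}, an infinite list of sentences each of which says that all the later ones are false. The Yablo graph has long been suspected to be the only source of paradox besides circularity. In this paper we show that it is not, and that its underlying undirected graph is.

The question has a purely combinatorial form. A \emph{kernel} of a digraph is an independent vertex set to which every other vertex sends an edge. If each vertex says that all its out-neighbours are false, then the kernels are the consistent choices of true vertices~\cite{Cook}. Odd cycles have no kernel, and neither has the Yablo graph. By Richardson's theorem~\cite{Richardson}, a digraph without odd cycles does have a kernel if its out-degrees are finite or if it has no ray.

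Walicki~\cite{Walicki} extended this theorem considerably. A vertex $v$ \emph{dominates} a ray $R$ if there are infinitely many paths from $v$ to $R$ that pairwise meet only in~$v$. He showed that a digraph without odd cycles has a kernel if every vertex is separated from all rays by a finite set. He also showed this for digraphs with finitely many ends in which every ray contains only finitely many vertices that dominate it. He allowed infinitely many ends in certain arrangements, and proposed that no condition on the ends is needed:

\begin{conjecture}[Walicki]
A digraph has a kernel if it has no odd cycle and no ray that is dominated by infinitely many of its vertices.
\end{conjecture}

Rabern, Rabern and Macauley~\cite{RRM} let the vertices say anything about their out-neighbours. A \emph{network} on a digraph $D$ is a family of maps $f_v\colon\{0,1\}^{N^+(v)}\to\{0,1\}$, one for each vertex~$v$. A \emph{solution} is a map $x\colon V(D)\to\{0,1\}$ with $x(v)=f_v(x\rest N^+(v))$ for all~$v$. The digraph $D$ is \emph{dangerous} if some network on it has no solution. They proved that a finite digraph is dangerous exactly when it has a cycle, and that a dangerous acyclic digraph has infinitely many vertices of infinite out-degree. They asked which acyclic digraphs are dangerous. Beringer and Schindler~\cite{BS}, working with sentences of arithmetic with a truth predicate, conjectured that these are the ones that contain the Yablo graph as a finitary minor.

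We disprove Walicki's conjecture, and with it the Beringer--Schindler conjecture for networks. It does not even help to forbid domination altogether.

\begin{mainresult}\label{thm:counter}
There are acyclic digraphs $X$ and $X'$ in which no vertex dominates any ray, such that $X$ is countable and dangerous and $X'$ has no kernel. Neither of them contains the Yablo graph as a finitary minor.
\end{mainresult}

\noindent The network on $X$ is defined with the axiom of choice, and $X'$ has $2^{\aleph_0}$ vertices. So Theorem~\ref{thm:counter} does not decide Walicki's conjecture for countable digraphs, nor the conjecture of Beringer and Schindler in its arithmetical setting.

A graph has a dangerous orientation if and only if it contains a cycle~\cite{RRM}. Our second result is the corresponding characterisation for acyclic orientations. It says that the Yablo graph does become unavoidable when directions are ignored.

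\begin{mainresult}\label{thm:clique}
A graph has a dangerous acyclic orientation if and only if it contains a subdivision of $K^{\aleph_0}$.
\end{mainresult}

\noindent Its proof also gives a new version of Richardson's theorem.

\begin{mainresult}\label{thm:kernel}
A digraph without odd cycles has a kernel if its underlying graph contains no subdivision of $K^{\aleph_0}$.
\end{mainresult}

Theorems~\ref{thm:clique} and~\ref{thm:kernel} restrict neither the size of the graph, nor its degrees, nor its ends. They apply to all planar digraphs, for example to the Farey graph with its edges directed from older to newer vertices, which satisfies none of the hypotheses quoted above. Berger~\cite{Berger} has obtained unfriendly partitions under the same assumption of no subdivided $K^{\aleph_0}$.

We phrase our main induction as in Kurkofka's proof that the Farey graph and $T_{\aleph_0}\!\ast t$ are the unavoidable minors for infinite edge-connectivity~\cite{Kurkofka}. He uses a spanning tree with finite separations to show that the property at hand is \emph{robust}: it reappears in what is left after the next step of a construction. Iterating this step then produces the minor. We use none of his theorems, but show that the property of supporting a paradox is robust in a similar sense. Theorem~\ref{thm:counter} exploits the one lemma in our proof that breaks down in the presence of infinite cliques.

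Section~\ref{sec:prelim} collects definitions, and Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}. Section~\ref{sec:strategy} explains the plan for the other two theorems. Its main step is taken in Section~\ref{sec:robust}, and the proofs are completed in Section~\ref{sec:main}. We close with two problems in Section~\ref{sec:outlook}.

\section{Preliminaries}\label{sec:prelim}

\noindent For undirected graphs we follow~\cite{Diestel}. Digraphs have no loops, but may have edges in both directions between two vertices. Paths, rays and cycles in digraphs are always directed. We write $f_v(x)$ for $f_v(x\rest N^+(v))$, and likewise for other maps that depend on only some coordinates. Filters do not contain the empty set. We work in ZFC.

\subsection{Yablo minors}

A digraph $D$ contains the Yablo graph as a \emph{finitary minor} if there are disjoint finite vertex sets $V_0,V_1,\ldots$ and paths $P_{mn}$ from $V_m$ to $V_n$, for all $m<n$, with the following two properties. The interiors of these paths avoid each other and all the sets~$V_k$. And for all $m<n<k$, the digraph $D[V_n]$ contains a path from the last vertex of $P_{mn}$ to the first vertex of~$P_{nk}$.

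\begin{lemma}\label{lem:minor}
If $D$ contains the Yablo graph as a finitary minor, then some vertex of $D$ dominates a ray.
\end{lemma}

\begin{proof}
Link up $P_{01},P_{12},\ldots$ inside the sets $V_n$ to form a ray~$R$. Infinitely many of the paths $P_{0n}$ with $n\ge2$ start at the same vertex~$v$. Each of them extends inside $V_n$ to the first vertex of $P_{n,n+1}$, which lies on~$R$. The extended paths meet only in~$v$.
\end{proof}

\subsection{Normal trees and frames}

Let $T$ be a rooted tree, and let $\le$ be its tree-order, in which the root is the least element. We write $\uc{v}=\{\,w\mid w\ge v\,\}$, and $L_v=\{\,u\mid u<v\,\}$ for the finite chain below~$v$. A rooted spanning tree of a graph is \emph{normal} if the endvertices of every edge of the graph are comparable.

\begin{theorem}[Halin~\cite{Halin}]\label{thm:halin}
Every connected graph that contains no subdivision of $K^{\aleph_0}$ has a normal spanning tree.
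\end{theorem}

\begin{definition}[Frame]
A \emph{frame} is a rooted tree $T$ together with sets $B_v\subseteq\uc{v}\setminus\{v\}$, one for each vertex $v$, such that:
\begin{itemize}
\item[(F1)] if $v<u<w$ and $w\in B_v$, then $u\in B_v$;
\item[(F2)] there is no infinite sequence $v_0,v_1,\ldots$ with $v_j\in B_{v_i}$ for all $i<j$.
\end{itemize}
A \emph{clique} of the frame is a chain $O$ such that $v\in B_u$ for all $u<v$ in~$O$. By (F2), cliques are finite.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $T$ be a normal spanning tree of a graph $G$ that contains no subdivision of $K^{\aleph_0}$. Then the sets
\[
B_v:=\{\,w>v\mid v\text{ has a neighbour in }\uc{w}\,\}
\]
turn $T$ into a frame, and all the neighbours of $v$ lie in $L_v\cup B_v$.
\end{lemma}

\begin{proof}
Only (F2) needs a proof. Suppose that $v_0<v_1<\cdots$ violates it. Given $i\ne j$ and a finite vertex set $W$, choose $l>i,j$ so large that $\uc{v_l}$ avoids~$W$. The set $\uc{v_l}$ is connected and contains neighbours of both $v_i$ and~$v_j$. So $G$ contains a $v_i$--$v_j$ path with no inner vertex in~$W$.

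We can therefore build a subdivision of $K^{\aleph_0}$ in countably many steps. In each step we take a vertex $v_j$ that has not been used, and join it to the earlier branch vertices by paths through unused vertices. This is a contradiction.
\end{proof}

\section{Avoiding the Yablo graph}\label{sec:counter}

\subsection{A dangerous digraph}

Let $X$ be the digraph whose vertices are the pairs $(s,n)$, where $s$ is a finite sequence of natural numbers and $n\in\N$, and whose edges are
\[
(s,n)\longrightarrow(s\cat m,\,k)\qquad\text{for all }m\ge n\text{ and all }k\in\N.
\]
The \emph{level} of $(s,n)$ is the length $|s|$ of~$s$. Every edge raises the level by one, so $X$ is acyclic.

Think of the vertices with first coordinate $s$ as a team whose truth values together spell a natural number. The $n$th member of team $s$ sees the numbers of the teams $s\cat m$ with $m\ge n$. Each of these numbers is seen by only finitely many members, so only finitely many bits about it seem to get through. Nevertheless the team can always spell the successor of one of them. The next lemma achieves this by choosing representatives modulo finite changes, a device known from the hat puzzle of Gabay and O'Connor; see~\cite{HT}.

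\begin{lemma}\label{lem:hats}
There are maps $g\colon\N^\N\to\{0,1\}^\N$ and $\rho\colon\{0,1\}^\N\to\N$ such that:
\begin{enumerate}
\item the digit $g(r)_n$ depends only on $(r_m)_{m\ge n}$;
\item for every $r\in\N^\N$ there is an $m$ with $\rho(g(r))=r_m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two sequences in $\N^\N$ equivalent if they differ in only finitely many places. Choose a representative from every class, and write $r^*$ for the representative of the class of~$r$. Fix an injection $c\colon\N^\N\to\{0,1\}^\N$. For even $n=2i$ let $g(r)_n:=c(r^*)_i$. For odd $n$ let $g(r)_n:=1$ if $r_m=r^*_m$ for all $m\ge n$, and $g(r)_n:=0$ otherwise. Every tail of $r$ determines $r^*$, so (i) holds.

Let $p=g(r)$. The even digits of $p$ determine~$r^*$. Since $r$ is equivalent to $r^*$, there is a least odd $m$ with $p_m=1$, and $r_m=r^*_m$ for this~$m$. Hence $\rho(p):=r^*_m+1$ depends only on~$p$ and satisfies~(ii). Outside the image of $g$, let $\rho$ be~$0$.
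\end{proof}

\begin{lemma}\label{lem:dangerous}
The digraph $X$ is dangerous.
\end{lemma}

\begin{proof}
For a map $x\colon V(X)\to\{0,1\}$ and a finite sequence $s$, write $x_s:=(x(s,k))_{k\in\N}$. Define
\[
f_{(s,n)}(x):=g\bigl((\rho(x_{s\cat m}))_{m\in\N}\bigr)_n .
\]
By Lemma~\ref{lem:hats}(i), this depends only on the values of $x$ on the out-neighbours of $(s,n)$. So we have defined a network on~$X$.

Suppose that $x$ is a solution, and choose $s$ with $\rho(x_s)$ minimal. We have $x_s=g\bigl((\rho(x_{s\cat m}))_{m\in\N}\bigr)$. By Lemma~\ref{lem:hats}(ii) there is an $m$ with $\rho(x_s)=\rho(x_{s\cat m})+1$, contrary to the choice of~$s$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $v$ be a vertex of level $\ell$ and let $R$ be a ray in~$X$. Then there is a finite set $S$ of vertices of level $\ell+1$ that meets every path from $v$ to a vertex of $R$ of level at least $\ell+2$. In particular, $v$ does not dominate~$R$.
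\end{lemma}

\begin{proof}
The first coordinates of the vertices of $R$ are initial segments of a single sequence $b=(b_0,b_1,\ldots)$. Let $v=(s,n)$. A path as in the statement begins with vertices $v$, $(s\cat m,k)$ and $(s\cat m\cat m',k')$, where $s\cat m\cat m'$ is an initial segment of~$b$. Its second edge shows that $k\le m'=b_{\ell+1}$. Hence
\[
S:=\{\,((b_0,\ldots,b_\ell),k)\mid k\le b_{\ell+1}\,\}
\]
is as required. The last assertion follows because $R$ has only finitely many vertices of level less than $\ell+2$.
\end{proof}

Every vertex of $X$ can be reached from only finitely many others. We can therefore enumerate $V(X)$ so that all edges point forwards, which makes $X$ a subgraph of the Yablo graph. So the Yablo graph is not even a minimal dangerous digraph with respect to finitary minors.

\subsection{From networks to kernels}

To obtain $X'$ we apply the usual translation of propositional theories into digraphs; compare~\cite{BGW}.

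\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $(f_v)$ be the network from Lemma~\ref{lem:dangerous}. For every vertex $v$ of $X$, the digraph $X'$ has the vertices $v$ and $\bar v$, and a vertex $v^z$ for every $z\colon N_X^+(v)\to\{0,1\}$ with $f_v(z)=0$. Its edges are
\[
\bar v\to v,\qquad v\to v^z,\qquad v^z\to w\ \text{ if }z(w)=0,\qquad v^z\to\bar w\ \text{ if }z(w)=1 .
\]
If $v$ has level $\ell$, give $\bar v$, $v$ and $v^z$ the weights $3\ell$, $3\ell+1$ and $3\ell+2$. Weights increase along edges, so $X'$ is acyclic.

Suppose that $X'$ has a kernel~$K$. Then a vertex lies in $K$ if and only if none of its out-neighbours does. Let $x$ be the indicator function of $K$ on~$V(X)$. We have $\bar w\in K$ exactly when $x(w)=0$. Therefore $v^z\in K$ exactly when $x\rest N_X^+(v)=z$. Consequently $v\in K$ exactly when $f_v(x)=1$. So $x$ is a solution, contrary to the choice of the network.

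Next, suppose that a vertex $u$ dominates a ray $R'$ in~$X'$. Say $u$ is $v$, $\bar v$ or some $v^z$, where $v$ has level~$\ell$. The vertices of $X$ on $R'$ form a ray $R$ in~$X$. Let $S$ be given by Lemma~\ref{lem:separate} for $v$ and~$R$; note that $u\notin S$. Let $R''$ be a tail of $R'$ on which all vertices of $X$ have level at least $\ell+2$.

Consider a path $P$ in $X'$ from $u$ to~$R''$. If it does not end in $V(X)$, extend it along $R''$ to the next vertex of~$X$. The vertices of $X$ on the resulting path, preceded by $v$ if $u=v^z$, form a path in $X$ from $v$ to a vertex of $R$ of level at least $\ell+2$. This path meets~$S$ before its last vertex, so $P$ meets~$S$. But infinitely many paths from $u$ to $R''$ pairwise meet only in $u$, and $S$ is finite. This is a contradiction.

Together with Lemmas~\ref{lem:dangerous} and~\ref{lem:separate} this proves the first assertion of the theorem. The second follows by Lemma~\ref{lem:minor}.
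\end{proof}

\section{Overall proof strategy}\label{sec:strategy}

\noindent For Theorems~\ref{thm:clique} and~\ref{thm:kernel} we have to solve a network whose underlying graph contains no subdivision of $K^{\aleph_0}$. In Section~\ref{sec:main} we turn such a network into a system of equations on a frame, in which the variable at $v$ has finitely many possible values and depends only on the variables in~$B_v$. So let us consider these systems.

We shall prove that unsolvability is robust in the following sense:

\smallskip
\emph{If a vertex set $U$ carries a system without a solution, then so does $U\cap B_v$ for some $v\in U$.}
\smallskip

\noindent This can be applied again to $U\cap B_v$, and so on. The vertices that we pick along the way violate~(F2), which is how the infinite clique arises.

To prove robustness, we assume that all systems on the sets $U\cap B_v$ can be solved. We cut $U$ into blocks that are arranged in a tree, so that each block depends only on itself and on its children. Each block can be solved once its children have been. But the tree may have no leaves to start from, so we have to work from the root and choose values with foresight. We keep a valuation of a block only if, for every ordinal $\alpha$, it can be continued for $\alpha$ more generations.

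The difficulty is to show that any valuation survives. A block has infinitely many valuations, so at a limit ordinal there is no pigeonhole principle, and since the equations need not be continuous, compactness does not apply either. We use instead an ultrafilter that is closed under certain infinite intersections. Its construction needs (F2) once more, and Lemma~\ref{lem:hats} shows what goes wrong without this condition.

\section{Robustness}\label{sec:robust}

\noindent Throughout this section we fix a frame $T$ with sets~$B_v$. The following induction principle will be used twice.

\begin{lemma}\label{lem:induction}
Suppose that a property of subsets of $V(T)$ holds for $U$ whenever it holds for all the sets $U\cap B_v$ with $v\in U$. Then it holds for all subsets of~$V(T)$.
\end{lemma}

\begin{proof}
If it fails for $U_0$, we can recursively choose $v_n\in U_n$ so that it fails for $U_{n+1}:=U_n\cap B_{v_n}$. The sequence $v_0,v_1,\ldots$ violates~(F2).
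\end{proof}

\subsection{An ultrafilter on a product}

Let $Q=\prod_{j\in J}Q_j$ be a product of sets, and let $\cF_j$ be a filter on $Q_j$ for every~$j$. A \emph{box} is a set $\prod_{j\in J}Y_j$ with $Y_j\in\cF_j$ for all~$j$. A set $A\subseteq Q$ is \emph{determined by} $I\subseteq J$ if membership in $A$ depends only on the coordinates in~$I$. The product of an empty family is a one-point set.

\begin{lemma}\label{lem:ultra}
Let $U\subseteq V(T)$. Suppose that for every $j\in J$ we are given a set $Q_j$, a filter $\cF_j$ on $Q_j$, and a clique $O_j\subseteq U$. Put $I_v:=\{\,j\in J\mid v\in O_j\,\}$. Then there is an ultrafilter $\cV$ on $Q=\prod_{j\in J}Q_j$ that contains all boxes and satisfies the following.
\begin{itemize}
\item[$(*)$] If $A_v\in\cV$ is determined by $I_v$ for every $v\in U$, then $\bigcap_{v\in U}A_v\in\cV$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:induction} we may assume the assertion, for all choices of the other data, for the sets $U\cap B_u$ with $u\in U$.

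For $u\in U$ let $J_u$ be the set of all $j$ such that $u$ is the least element of $O_j$, and put $Q^u:=\prod_{j\in J_u}Q_j$. For $j\in J_u$, the set $O_j\setminus\{u\}$ is a clique in $U\cap B_u$. So there is an ultrafilter $\cV_u$ on $Q^u$ that contains all boxes of $Q^u$ and satisfies $(*)$ for the sets $I_v\cap J_u$ with $v\in U\cap B_u$. Note that $I_v\cap J_u$ is empty unless $v=u$ or $v\in B_u$.

Let $v\in U$, and let $u_0<\cdots<u_k=v$ be the elements of $U$ up to~$v$. Then $I_v\subseteq J_{u_0}\cup\cdots\cup J_{u_k}$. A set $A$ determined by $I_v$ can thus be viewed as a subset of $Q^{u_0}\times\cdots\times Q^{u_k}$. We define by downward recursion when a tuple $(q_0,\ldots,q_{i-1})\in Q^{u_0}\times\cdots\times Q^{u_{i-1}}$ is \emph{promising} for $(v,A)$. For $i=k+1$ this means that it lies in~$A$. For $i\le k$ it means that
\[
\{\,q_i\in Q^{u_i}\mid (q_0,\ldots,q_i)\text{ is promising for }(v,A)\,\}\in\cV_{u_i}.
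\]
Whether a tuple is promising depends only on its coordinates in~$I_v$. Call $A$ \emph{$v$-large} if the empty tuple is promising for $(v,A)$. Since the $\cV_{u_i}$ are ultrafilters, the $v$-large sets form an ultrafilter in the algebra of sets determined by~$I_v$.

We claim that
\begin{equation}\label{eq:nonempty}
Y\cap\bigcap_{v\in U}A_v\neq\emptyset
\end{equation}
whenever $Y=\prod_j Y_j$ is a box and $A_v$ is $v$-large for every $v\in U$. To prove this, we choose points $q^u\in\prod_{j\in J_u}Y_j$ for all $u\in U$, by recursion on the height of~$u$. We ensure that the tuple of all $q^{u'}$ with $u'\le u$ is promising for $(v,A_v)$, for every $v\ge u$ in~$U$.

When we come to $u$, the tuple of all $q^{u'}$ with $u'<u$ is promising for all these pairs $(v,A_v)$. This holds by largeness if $u$ is minimal in $U$, and by the previous step otherwise. So for every $v\ge u$ in $U$, the set $C_v$ of points of $Q^u$ that extend it to a promising tuple lies in $\cV_u$. The set $C_v$ is determined by $I_v\cap J_u$. In particular $C_v=Q^u$ unless $v=u$ or $v\in B_u$. By $(*)$ for $\cV_u$, the set
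\[
\prod_{j\in J_u}Y_j\ \cap\ C_u\ \cap\bigcap_{v\in U\cap B_u}C_v
\]
lies in $\cV_u$, and we pick $q^u$ from it. This completes the recursion. For the remaining indices $j$, those with $O_j=\emptyset$, we pick any element of~$Y_j$. The resulting point of $Q$ lies in $Y$ and in every $A_v$, which proves~\eqref{eq:nonempty}.

The sets in~\eqref{eq:nonempty} are closed under finite intersections, so some ultrafilter $\cV$ contains them all. It contains every box and every $v$-large set. If $A\in\cV$ is determined by $I_v$, then $A$ is $v$-large, since otherwise its complement would be. Hence $\cV$ satisfies~$(*)$.
\end{proof}

\subsection{Tame sets}

\begin{definition}[System, tame]
A \emph{system} on $U\subseteq V(T)$ consists of non-empty finite sets $\Sigma_v$ and maps $F_v\colon\prod_{w\in U\cap B_v}\Sigma_w\to\Sigma_v$, for all $v\in U$. A \emph{solution} is a point $p\in\prod_{v\in U}\Sigma_v$ with $p(v)=F_v(p)$ for all $v\in U$. The set $U$ is \emph{tame} if every system on it has a solution.
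\end{definition}

Clearly, sets with at most one element are tame.

\begin{lemma}\label{lem:tame}
Subsets of tame sets are tame. If $U_1$ and $U_2$ are disjoint tame sets and $B_v\cap U_1=\emptyset$ for all $v\in U_2$, then $U_1\cup U_2$ is tame.
\end{lemma}

\begin{proof}
A system on a subset extends to the whole set if we give each new vertex just one possible value. For the second assertion, solve the equations on $U_2$ first, and substitute the result into the equations on~$U_1$.
\end{proof}

We can now prove the robustness announced in Section~\ref{sec:strategy}.

\begin{theorem}\label{thm:robust}
Let $U\subseteq V(T)$. If $U\cap B_v$ is tame for every $v\in U$, then $U$ is tame.
\end{theorem}

\begin{proof}
For $t\in U$ put $U_t:=U\cap\uc{t}$ and
\[
Z_t:=\{t\}\cup\bigcup_{v\in U,\ v\le t}(U_t\cap B_v).
\]
We first show that $Z_t$ is tame. The set $Z_t\setminus\{t\}$ is the union of the finitely many sets $(U_t\setminus\{t\})\cap B_v$ with $v\in U$ and $v\le t$. These are tame by assumption and Lemma~\ref{lem:tame}, and they are down-closed in $U_t\setminus\{t\}$ by~(F1). If $W$ and $W'$ are tame and down-closed in $U_t\setminus\{t\}$, then no vertex of $W'\setminus W$ lies below a vertex of~$W$. So $W\cup W'$ is tame by Lemma~\ref{lem:tame}, and it is again down-closed. Hence $Z_t\setminus\{t\}$ is tame. One more application of Lemma~\ref{lem:tame}, with $U_1=\{t\}$, shows that $Z_t$ is tame.

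Let $S(t)$ be the set of minimal elements of $U_t\setminus Z_t$. As $Z_t$ is down-closed in $U_t$, the set $U_t$ is the disjoint union of $Z_t$ and the sets $U_s$ with $s\in S(t)$. Call the minimal elements of $U$ \emph{pivots}, and recursively call all elements of $S(t)$ pivots when $t$ is a pivot. Since every vertex has finite height, the sets $Z_t$ of the pivots $t$ partition~$U$. These are our blocks.

Let $v\in Z_t$ and $w\in(U\cap B_v)\setminus Z_t$. Then $w\in U_s$ for some $s\in S(t)$. The vertices $v$ and $s$ are comparable, because neither lies outside the chain up to~$w$. As $v\notin U_s$, we have $v<s$. Therefore $w\in Z_s$, and $s\in B_v$ by~(F1). We have shown that
\begin{equation}\label{eq:blocks}
U\cap B_v\ \subseteq\ Z_t\cup\bigcup_{s\in S(t)\cap B_v}Z_s\qquad\text{for all }v\in Z_t.
\end{equation}
For $s\in S(t)$ let $O_s:=\{\,v\in Z_t\mid s\in B_v\,\}$. This set lies in the chain $L_s$, and it is a clique by~(F1).

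Now let a system $(\Sigma_v,F_v)_{v\in U}$ be given. For a pivot $t$ put $P_t:=\prod_{v\in Z_t}\Sigma_v$. By~\eqref{eq:blocks}, the value $F_v(p,q)$ is defined for all $v\in Z_t$, $p\in P_t$ and $q\in\prod_{s\in S(t)}P_s$. Say that $q$ \emph{supports} $p$ if $p(v)=F_v(p,q)$ for all $v\in Z_t$. By recursion on the ordinal $\alpha$ we define, for all pivots $t$ at once,
\[
P_t^\alpha:=\Bigl\{\,p\in P_t\Bigm|\text{for every }\beta<\alpha,\text{ some }q\in\prod_{s\in S(t)}P_s^\beta\text{ supports }p\,\Bigr\}.
\]
Thus $P_t^0=P_t$, and the sets $P_t^\alpha$ decrease as $\alpha$ grows.

We show by induction on $\alpha$ that all the sets $P_t^\alpha$ are non-empty. Let $\alpha>0$ and let $t$ be a pivot. For each $s\in S(t)$, the sets $P_s^\beta$ with $\beta<\alpha$ form a chain of non-empty sets, so they generate a filter $\cF_s$ on~$P_s$. Apply Lemma~\ref{lem:ultra} to the vertex set $Z_t$, the index set $S(t)$, these filters and the cliques~$O_s$. We obtain an ultrafilter $\cV$ on $\prod_{s\in S(t)}P_s$. The index sets in $(*)$ are $I_v=S(t)\cap B_v$.

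For $v\in Z_t$ and $p\in P_t$, let $F'_v(p)$ be the unique element $a$ of the finite set $\Sigma_v$ for which $\{\,q\mid F_v(p,q)=a\,\}\in\cV$. It depends only on $p\rest(Z_t\cap B_v)$. So the maps $F'_v$ form a system on the tame set $Z_t$, and this system has a solution~$p$. For every $v\in Z_t$, the set
\[
A_v:=\{\,q\mid F_v(p,q)=p(v)\,\}
\]
lies in $\cV$, and by~\eqref{eq:blocks} it is determined by~$I_v$. By $(*)$, the set $\bigcap_{v\in Z_t}A_v$ of all $q$ that support $p$ lies in~$\cV$. It therefore meets the box $\prod_{s\in S(t)}P_s^\beta$ for every $\beta<\alpha$. Hence $p\in P_t^\alpha$, which completes the induction.

For each pivot $t$, the decreasing sequence of the sets $P_t^\alpha$ is eventually constant. As the pivots form a set, there is an $\alpha$ with $P_t^\alpha=P_t^{\alpha+1}$ for all of them. Choose $p_t\in P_t^\alpha$ for every minimal element $t$ of~$U$. Whenever $p_t\in P_t^\alpha=P_t^{\alpha+1}$ has been chosen, choose a family $(p_s)_{s\in S(t)}$ with $p_s\in P_s^\alpha$ that supports it. After $\omega$ rounds every block has received its values, and together they solve the given system.
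\end{proof}

\begin{theorem}\label{thm:systems}
Every system on $V(T)$ has a solution.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:robust} with Lemma~\ref{lem:induction}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\noindent We derive Theorems~\ref{thm:clique} and~\ref{thm:kernel} from a common generalisation. Write $C(v)$ for the vertex set of the strong component of~$v$. Call a network \emph{positive} if $f_v(x)\le f_v(y)$ whenever $x\le y$ on $N^+(v)\cap C(v)$ and $x=y$ on $N^+(v)\setminus C(v)$. Every network on an acyclic digraph is positive. For finite digraphs, the next theorem is the familiar fact that Boolean networks without negative cycles have fixed points; see~\cite{Aracena}.

\begin{theorem}\label{thm:positive}
Let $D$ be a digraph whose underlying graph contains no subdivision of $K^{\aleph_0}$. Then every positive network on $D$ has a solution.
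\end{theorem}

\begin{proof}
We may assume that the underlying graph is connected. By Theorem~\ref{thm:halin} it has a normal spanning tree~$T$, which we turn into a frame by Lemma~\ref{lem:frame}. A vertex $v$ may have out-neighbours in $L_v$ as well as in~$B_v$. To remove the dependence on $L_v$, we let the variable at $v$ be a rule that computes the value of $v$ from the values on~$L_v$.

Let $x$ and $y$ be $\{0,1\}$-valued maps with the same domain $W\subseteq V(D)$. Write $x\preceq_v y$ if $x\le y$ on $W\cap C(v)$, and $x(w)=y(w)$ for every $w\in W\setminus C(v)$ that can be reached from $v$ in~$D$. We note three properties.
\begin{itemize}
\item[(a)] If $w\in C(v)$, then $\preceq_w$ and $\preceq_v$ coincide.
\item[(b)] If $w\notin C(v)$ can be reached from $v$, then $x\preceq_v y$ implies both $x\preceq_w y$ and $y\preceq_w x$. Indeed, every vertex that can be reached from $w$ can be reached from $v$ and lies outside~$C(v)$.
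\item[(c)] If $N^+(v)\subseteq W$ and $x\preceq_v y$, then $f_v(x)\le f_v(y)$, as the network is positive.
\end{itemize}
A \emph{rule} at $v$ is a map $\pi\colon\{0,1\}^{L_v}\to\{0,1\}$ such that $z\preceq_v z'$ implies $\pi(z)\le\pi(z')$. Let $\Sigma_v$ be the set of rules at~$v$. It is finite, and it contains the two constant maps.

To define $F_v$, let rules $\pi_w\in\Sigma_w$ be given for all $w\in B_v$. The set $W_v:=L_v\cup\{v\}\cup B_v$ is down-closed in $T$ by (F1), and it contains $N^+(v)$. For $z\in\{0,1\}^{L_v}$ and $i\in\{0,1\}$ define $x_{z,i}\colon W_v\to\{0,1\}$ as follows. It agrees with $z$ on $L_v$, it maps $v$ to $i$, and on $B_v$ it is given by the recursion
\[
x_{z,i}(w):=\pi_w(x_{z,i}\rest L_w).
\]

If $z\preceq_v z'$ and $i\le i'$, then $x_{z,i}\preceq_v x_{z',i'}$. To see this, we check the condition at each $w\in B_v$ by induction on its height, so we may assume that the restrictions of the two maps to $L_w$ are related by~$\preceq_v$. If $w$ cannot be reached from $v$, there is nothing to check. If $w\in C(v)$, then $x_{z,i}(w)\le x_{z',i'}(w)$ by (a), since $\pi_w$ is a rule. In the remaining case, (b) gives $x_{z,i}(w)=x_{z',i'}(w)$.

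Put $\varphi(z,i):=f_v(x_{z,i})$. By (c), we have $\varphi(z,i)\le\varphi(z',i')$ whenever $z\preceq_v z'$ and $i\le i'$. In particular, $\pi(z):=\varphi(z,0)$ is a rule at~$v$. Moreover,
\begin{equation}\label{eq:fix}
\varphi(z,\pi(z))=\pi(z)\qquad\text{for all }z.
\end{equation}
This is immediate if $\pi(z)=0$, and if $\pi(z)=1$ then $\varphi(z,1)\ge\varphi(z,0)=1$. We let $F_v\bigl((\pi_w)_{w\in B_v}\bigr):=\pi$.

By Theorem~\ref{thm:systems}, the system $(\Sigma_v,F_v)$ has a solution $(\pi_v)_{v\in V(D)}$. Define $x\colon V(D)\to\{0,1\}$ from the root upwards by $x(v):=\pi_v(x\rest L_v)$. Given a vertex $v$, put $z:=x\rest L_v$, and form $x_{z,i}$ and $\varphi$ from the rules $\pi_w$ with $w\in B_v$. Then $x\rest W_v=x_{z,\pi_v(z)}$, and~\eqref{eq:fix} yields
\[
f_v(x)=\varphi(z,\pi_v(z))=\pi_v(z)=x(v).
\]
So $x$ is a solution of the network.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
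If a graph $G$ contains no subdivision of $K^{\aleph_0}$, then by Theorem~\ref{thm:positive} none of its acyclic orientations is dangerous.

Conversely, let $H\subseteq G$ be a subdivision of $K^{\aleph_0}$ with branch vertices $v_0,v_1,\ldots$. For $m<n$, direct the path between $v_m$ and $v_n$ towards~$v_n$. This orientation of $H$ is acyclic, so there is a linear order on $V(G)$ in which all its edges point forwards. Orient all of $G$ by this order.

Let every subdividing vertex of $H$ copy the value of its out-neighbour in~$H$. Let every branch vertex take the value $1$ if and only if all its out-neighbours in $H$ have the value~$0$. Give all other vertices the constant value~$0$. A solution $x$ of this network would satisfy $x(v_m)=1$ if and only if $x(v_n)=0$ for all $n>m$. This is Yablo's paradox, so the orientation is dangerous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
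Since the digraph $D$ has no odd cycle, all its closed walks have even length. Hence its strong components are bipartite. Choose $\varepsilon\colon V(D)\to\{0,1\}$ so that $\varepsilon(v)\ne\varepsilon(w)$ for every edge $vw$ inside a strong component.

Let $f_v(x):=1$ if $x$ vanishes on $N^+(v)$, and $f_v(x):=0$ otherwise. The solutions of this network are the indicator functions of the kernels of~$D$. With addition modulo~$2$, put
\[
f'_v(y):=\varepsilon(v)+f_v(y+\varepsilon).
\]
The map $f_v$ reverses the pointwise order. In passing to $f'_v$, we negate either its output, if $\varepsilon(v)=1$, or all its inputs from $C(v)$, if $\varepsilon(v)=0$, but not both. So the network $(f'_v)$ is positive. By Theorem~\ref{thm:positive} it has a solution $y$, and $y+\varepsilon$ is the indicator function of a kernel.
\end{proof}

\section{Outlook}\label{sec:outlook}

\noindent The digraph $X'$ is uncountable because it has to encode the choice made in Lemma~\ref{lem:hats}. It would be interesting to know whether this is necessary.

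\begin{problem}
Does Walicki's conjecture hold for countable digraphs?
\end{problem}

Theorem~\ref{thm:clique} identifies the unavoidable substructure of the underlying graph. For the digraph itself, Theorem~\ref{thm:counter} removes the expected answer and puts a new candidate in its place.

\begin{problem}
Is there a finite list of dangerous acyclic digraphs such that every dangerous acyclic digraph contains one of them as a finitary minor? Does $X$ alone suffice?
\end{problem}

\end{document}
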